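\documentclass{amsart}
\usepackage{enumerate}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{ques}[theorem]{Question}
\newtheorem{claim}{Claim}
\newtheorem*{restated}{Theorem 1.3}
\newenvironment{proofclaim}{\begin{proof}[Proof of Claim]}{\end{proof}}

\title[Bisecting cubic graphs]{Bisecting cubic graphs: a proof of the Ban--Linial Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected cubic graph with a perfect matching. We prove that, unless $G$ is the Petersen graph, $V(G)$ splits into two sets of equal size, each inducing a subgraph of maximum degree at most $1$. This proves the \emph{Ban--Linial Conjecture}, in the stronger form proposed by Esperet, Mazzuoccolo and Tarsi. It also proves Ando's conjecture for every cubic graph with a perfect matching.
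\end{abstract}

\maketitle

\section{Introduction}

Our graphs are finite and simple, while a multigraph may have parallel edges but no loops. Undefined terms follow \cite{West}. By a \emph{coloring} we always mean an arbitrary assignment of the colors black and white to the vertices, and a \emph{conflict} is an edge whose ends have the same color. A \emph{$2$-bisection} of a cubic graph is a coloring whose color classes have equal size and whose conflicts form a matching.

A maximum cut of a cubic graph gives a coloring whose conflicts form a matching, but its color classes may be far from equal. This leads to the following question.

\begin{ques}\label{ques}
Which connected cubic graphs have a $2$-bisection?
\end{ques}

Question~\ref{ques} comes from the work of Ban and Linial \cite{BL}. They observed that every $3$-edge-colorable cubic graph has a $2$-bisection, obtained by properly coloring the even cycles formed by two of the edge colors, and that the Petersen graph has none. Esperet, Mazzuoccolo and Tarsi \cite{EMT} found infinitely many further connected cubic graphs with no $2$-bisection. None of these has a perfect matching, and they conjectured that the Petersen graph is the only example that has one. We prove their conjecture.

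\begin{theorem}\label{thm:cubic}
Let $G$ be a connected cubic graph with a perfect matching. If $G$ is not the Petersen graph, then $G$ has a $2$-bisection.
\end{theorem}

Connectedness is needed, as the disjoint union of the Petersen graph and $K_4$ shows \cite{BL}. For the sake of induction we prove a little more. Call a vertex \emph{unhappy} if more than half of its edges are conflicts, and \emph{happy} otherwise. A coloring is \emph{stable} if every vertex is happy.

\begin{theorem}\label{thm:general}
Let $G$ be a connected multigraph with a perfect matching, in which every vertex has degree $1$ or $3$. If $G$ is not the Petersen graph, then $G$ has a stable coloring whose color classes have equal size.
\end{theorem}

Every bridgeless cubic graph has a perfect matching \cite{Petersen}, so Theorem~\ref{thm:cubic} settles the best-known form of the problem.

\begin{conjecture}[Ban--Linial Conjecture \cite{BL}]\label{conj:BL}
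Every connected bridgeless cubic graph other than the Petersen graph has a $2$-bisection.
\end{conjecture}

Conjecture~\ref{conj:BL} was previously known for graphs with circular flow number less than $5$ \cite{EMT}, for claw-free graphs \cite{AGLMclaw}, for cycle permutation graphs \cite{AGLM}, for treelike snarks \cite{Zerafa}, and for several families of Halin snarks \cite{LHLL}. For general cubic graphs there are two kinds of approximation. One can insist on equal color classes and allow monochromatic components with three vertices; such a coloring always exists \cite{EMT}. Alternatively, one can insist on stability and allow the sizes of the color classes to differ by $2$. After partial results in \cite{DN,LHLZ,THLZ}, the existence of such a coloring was recently proved by Mamleev and Shapko \cite{MS} and by Hao, Luo and M\'a\v{c}ajov\'a \cite{HLM}. Their theorem leaves Conjecture~\ref{conj:BL} open, and its error term cannot be removed without distinguishing the Petersen graph and the examples of \cite{EMT} from the other cubic graphs.

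Ando conjectured that the vertices of every cubic graph can be split into two sets that induce isomorphic subgraphs, and Abreu, Goedgebeur, Labbate and Mazzuoccolo \cite{AGLM} conjectured that these subgraphs can be taken to be linear forests. Das, Pokrovskiy and Sudakov \cite{DPS} proved Ando's conjecture for all sufficiently large connected cubic graphs. Theorem~\ref{thm:cubic} gives the stronger conclusion, with no condition on the order, whenever there is a perfect matching.

\begin{corollary}\label{cor:ando}
Every cubic graph with a perfect matching has a coloring whose color classes induce isomorphic linear forests.
\end{corollary}

Our choice of problem is suggested by the work of McDonald and Puleo on strong coloring \cite[Section~2]{MP}. Given a $2$-factor and an edge-disjoint perfect matching, they color alternately along the union of two matchings. In our language the result is a $2$-bisection, apart from some unhappy vertices at the ends of alternating paths. To control these vertices they make an extremal choice in two stages: they first minimize a global quantity, and then use local exchanges that preserve this quantity to shorten a distance. Our proof of Theorem~\ref{thm:light} has a similar form. Our global quantity is a number of conflicts, our exchange recolors the two ends of an edge, and our distance is the length of an alternating path. For the first stage we use the repair argument of \cite{HLM,MS}, as explained in Section~\ref{sec:hubs}. We include all proofs, and no computer is needed.

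In Section~\ref{sec:reduce} we show that a smallest counterexample has no $4$-cycle. In Section~\ref{sec:hubs} we find two stable colorings, unbalanced in opposite directions, that differ only on a claw; we call the center of this claw a hub. In Section~\ref{sec:light} we show that every hub is surrounded by further hubs, and in Section~\ref{sec:witness} we show that these all have the same color. This pattern must then cover the whole graph, and a count in Section~\ref{sec:final} identifies the Petersen graph.

\section{Reducible subgraphs}\label{sec:reduce}

From now until the end of the proof of Theorem~\ref{thm:general}, let $G$ be a counterexample to that theorem with as few vertices as possible, and let $M$ be a perfect matching of $G$. A \emph{leaf} is a vertex of degree $1$. The \emph{surplus} $\sigma(\phi)$ of a coloring $\phi$ is half of the number of black vertices minus half of the number of white vertices. It is an integer when the number of vertices is even. A \emph{solution} is a stable coloring with surplus $0$. This section establishes three properties of $G$.

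\begin{theorem}\label{thm:reduce}
The following statements hold.
\begin{enumerate}[(a)]
\item There is no set $Q$ of vertices of degree $3$ such that $G[Q]$ is bipartite and exactly two edges leave $Q$.
\item $G$ is simple and contains no $4$-cycle.
\item There are no four vertices $c_1,c_2,c_3,c_4$ of degree $3$, with pairwise disjoint closed neighborhoods, such that $N(c_i)$ is joined to $N(c_{i+1})$ by a matching of size $3$ for each $i\in\{1,2,3\}$.
\end{enumerate}
\end{theorem}

Our reductions delete edges $u_1v_1$ and $u_2v_2$, together with $u_1$ and $u_2$, and then \emph{join} $v_1$ to $v_2$. This means adding an edge $v_1v_2$ if $v_1\ne v_2$, and doing nothing if $v_1=v_2$, in which case $v_1$ becomes a leaf. When we undo this operation in a colored multigraph, happy vertices stay happy provided that neither restored edge is a conflict if $v_1,v_2$ have different colors, and at most one is a conflict if they have the same color.

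A reduction might produce the Petersen graph, so we need a substitute for a solution there. Let $v_1v_2$ be an edge of the Petersen graph. Deleting $N[v_2]$ leaves a hexagon, and each neighbor of $v_2$ is adjacent to two opposite vertices of it. Color $v_1$ and $v_2$ black, color the other two neighbors of $v_2$ white, and color the hexagon properly in either of the two ways. We call the result a \emph{near-solution at $(v_1,v_2)$}. It has surplus $0$, and its only unhappy vertex is $v_1$, which has just one conflict besides $v_1v_2$.

\begin{proof}[Proof of Theorem~\ref{thm:reduce}]
(a) Suppose that $Q$ is such a set, with leaving edges $u_1v_1$ and $u_2v_2$, where $u_1,u_2\in Q$. Counting the edges of $G[Q]$ modulo $3$ from each side shows that $u_1$ and $u_2$ lie in different partite sets, and hence that the partite sets have equal size. Form $G'$ from $G-Q$ by joining $v_1$ to $v_2$. As $|Q|$ is even, $M$ contains both or neither of the leaving edges, so the connected multigraph $G'$ has a perfect matching. Take a solution of $G'$, or a near-solution at $(v_1,v_2)$ if $G'$ is the Petersen graph. Coloring $G[Q]$ properly, with $u_1$ opposite to $v_1$, gives a solution of $G$.

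(b) The multigraph consisting of three parallel edges has a solution, so (a) implies that $G$ is simple. Suppose that $C$ is a $4$-cycle. Since $K_4$ has a solution, $C$ has at most one chord. If it has one, let $u_1,u_2$ be its two nonadjacent vertices, and form and color $G'$ as in (a), with $Q=V(C)$. Color each $u_i$ opposite to $v_i$, and color the ends of the chord so that $C$ has two vertices of each color. This is a solution of $G$.

Thus $C=u_1u_2u_3u_4$ is induced. Let $v_i$ be the neighbor of $u_i$ outside $C$. We can choose the labels so that $M$ contains both or neither of $u_1v_1,u_2v_2$, and both or neither of $u_3v_3,u_4v_4$. Form $G'$ from $G-V(C)$ by joining $v_1$ to $v_2$ and $v_3$ to $v_4$. Then $G'$ has a perfect matching, and each of its components contains one of the two joined pairs.

If no component of $G'$ is the Petersen graph, take a solution of $G'$. If both joined pairs are bichromatic, color each $u_i$ opposite to $v_i$. Otherwise, color $C$ properly, in such a way that $u_i$ is opposite to $v_i$ for the members of the bichromatic pair, if there is one. Either way we get a solution of $G$.

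We may therefore assume that the component containing $v_1$ and $v_2$ is the Petersen graph. Reflecting $C$ if necessary, we may also assume that $v_2\notin\{v_3,v_4\}$. Give this component a near-solution at $(v_1,v_2)$. If it contains the added edge $v_3v_4$, then this edge has one or two ends on the hexagon. Choose the coloring of the hexagon so that $v_3v_4$ is a conflict in the first case, and so that $v_3$ is black in the second. If instead $v_3$ and $v_4$ lie in another component, give that component a solution with $v_3$ black, or a near-solution at $(v_3,v_4)$. In every case, coloring $u_1,u_3$ white and $u_2,u_4$ black gives a solution of $G$.

(c) Suppose that such vertices exist. The three matchings form paths $y_jm_jm'_jy'_j$, for $j\in\{1,2,3\}$, from $N(c_1)$ to $N(c_4)$. Form $G'$ by deleting $N[c_2]\cup N[c_3]$ and adding the three edges $y_jy'_j$. Then $G'$ is connected, and it is not the Petersen graph because $c_1$ and $c_4$ are at distance at least $3$ in it.

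If $M$ contains $2-k$ of the edges $m_jm'_j$, then it contains exactly $k$ of the edges $y_jm_j$ and exactly $k$ of the edges $m'_jy'_j$, where $0\le k\le2$. Remove from $M$ all edges that meet $c_1$, $c_4$ or a deleted vertex. This exposes $k+1$ vertices in each of $N(c_1)$ and $N(c_4)$, so at least $k$ of the three new edges have both ends exposed. Using $k$ of them, and matching the remaining two exposed neighbors to $c_1$ and $c_4$, gives a perfect matching of $G'$. Hence $G'$ has a solution.

Whenever $y_jy'_j$ is not a conflict, color $m_j$ opposite to $y_j$. Pick a color that has been used on at least half of these vertices $m_j$, and give it to all remaining $m_j$ and to $c_3$. Give $c_2$ the other color, and color each $m'_j$ opposite to $m_j$. Each of $c_2,c_3$ now has at most one conflict. If $y_jy'_j$ was not a conflict, then the $j$th path has none. If it was a conflict, then the $j$th path has exactly one, and neither $c_2m_j$ nor $c_3m'_j$ is a conflict. So we have a solution of $G$.
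\end{proof}

\section{Two lemmas about hubs}\label{sec:hubs}

To \emph{flip} a set $X$ of vertices is to change all their colors, and we write $\phi^X$ for the coloring obtained from $\phi$ in this way. The \emph{cost} of a coloring is its number of conflicts. Flipping an unhappy vertex lowers the cost. We write $\phi\to\psi$ if $\psi$ can be reached from $\phi$ by a possibly empty sequence of steps, each of which flips one currently unhappy vertex.

The following bound is a variant of \cite[Lemma~3.1]{HLM}; closely related repair chains appear in \cite{MS,THLZ}.

\begin{lemma}\label{lem:repair}
If $\phi$ has $\beta$ unhappy black vertices and $\omega$ unhappy white vertices, and $\phi\to\psi$, then
$\sigma(\phi)-\beta\le\sigma(\psi)\le\sigma(\phi)+\omega$.
\end{lemma}

\begin{proof}
An unhappy black vertex has at most one white neighbor. Flipping it lowers $\sigma$ by $1$, lowers $\beta$ by at least $1$, and raises $\omega$ by at most $1$. The same holds with the colors exchanged and the sign of $\sigma$ reversed. So $\sigma-\beta$ never decreases and $\sigma+\omega$ never increases.
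\end{proof}

Call a coloring $\phi$ of $G$ \emph{positive} if $\phi\to\psi$ for some stable $\psi$ with positive surplus, and define \emph{negative} in the same way. Since $G$ has no solution, every coloring has at least one of these two signs. A coloring that has both is \emph{ambiguous}.

All degrees are odd, so if two colorings differ at exactly one vertex, then one can be reached from the other in a single step. In particular they have a common sign. If no coloring were ambiguous, all colorings would therefore have the same unique sign, which is absurd because exchanging the colors reverses signs. So we may define
\[
\mu=\text{the minimum cost of an ambiguous coloring.}
\]

A coloring is \emph{optimal} if it is stable and has surplus $\pm1$ and cost $\mu-2$. In a stable coloring, a vertex is \emph{saturated} if it is a leaf or is incident with a conflict. A saturated vertex is \emph{lone} if it has no saturated neighbor of the opposite color. A \emph{hub} of an optimal coloring is an unsaturated vertex, in the smaller color class, whose three neighbors are lone and pairwise nonadjacent.

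Let $h$ be any vertex with three pairwise nonadjacent neighbors. We call these neighbors the \emph{spokes} of $h$, and we call the neighbors of a spoke other than $h$ its \emph{terminals}. Different spokes have different terminals, as $G$ has no $4$-cycle. Put $H=G-N[h]$. A coloring of $H$ is \emph{sound} if its conflicts form a matching that covers no leaf of $G$. It is \emph{split} if every spoke that is not a leaf has one terminal of each color.

A split coloring $z$ has several useful extensions to $G$. In $z^+$ the vertex $h$ is white and the spokes are black, and in $z^-$ these colors are reversed; see Figure~\ref{fig:hub}. In each of the six \emph{middle extensions}, exactly two spokes have the color of $h$. In a middle extension $h$ and these two spokes are unhappy. We may flip the two spokes, or we may flip $h$ and then the third spoke, which has become unhappy. Thus every middle extension $\phi$ satisfies
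\begin{equation}\label{eq:middle}
\phi\to z^+,\qquad \phi\to z^-,\qquad \operatorname{cost}(\phi)=\operatorname{cost}(z^+)+2=\operatorname{cost}(z^-)+2.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8,
  vx/.style={circle,draw,inner sep=0pt,minimum size=6pt}]
\begin{scope}
  \node at (-2.4,2) {$z^+$};
  \node[vx,fill=white,label=above:{$h$}] (h) at (0,2) {};
  \foreach \i/\p in {1/-2,2/0,3/2}{
    \node[vx,fill=black,label=right:{$x_\i$}] (x\i) at (\p,1) {};
    \node[vx,fill=black,label=below:{$b_\i$}] (b\i) at (\p-0.5,0) {};
    \node[vx,fill=white,label=below:{$w_\i$}] (w\i) at (\p+0.5,0) {};
    \draw (h)--(x\i)--(w\i);
    \draw[line width=2pt] (x\i)--(b\i);
  }
\end{scope}
\begin{scope}[xshift=7.5cm]
  \node at (-2.4,2) {$z^-$};
  \node[vx,fill=black,label=above:{$h$}] (h) at (0,2) {};
  \foreach \i/\p in {1/-2,2/0,3/2}{
    \node[vx,fill=white,label=right:{$x_\i$}] (x\i) at (\p,1) {};
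    \node[vx,fill=black,label=below:{$b_\i$}] (b\i) at (\p-0.5,0) {};
    \node[vx,fill=white,label=below:{$w_\i$}] (w\i) at (\p+0.5,0) {};
    \draw (h)--(x\i)--(b\i);
    \draw[line width=2pt] (x\i)--(w\i);
  }
\end{scope}
\end{tikzpicture}
\caption{A hub, its spokes and its terminals. Thick edges are conflicts.}
\label{fig:hub}
\end{figure}

If $h$ is a hub of an optimal coloring, then that coloring is $z^+$ or $z^-$ for a coloring $z$ of $H$ with the following property:
\begin{equation}\label{eq:state}
\parbox{0.8\textwidth}{$z$ is split and sound, it has surplus $0$, and no terminal is a leaf of $G$ or has a conflict in $H$.}
\end{equation}
Conversely, if $z$ satisfies \eqref{eq:state} and $z^+$ has cost $\mu-2$, then $z^+$ and $z^-$ are both optimal, with surpluses $1$ and $-1$, and $h$ is a hub of both. We then call $(h,z)$ a \emph{state}. In particular, flipping the closed neighborhood of a hub always gives another optimal coloring.

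Our first lemma shows that hubs exist. The opening of its proof is the induction used in \cite[Theorem~2.1]{HLM}, which is in the spirit of Newman's lemma \cite{Newman}. The claw that emerges is also the extremal example for the gap bound of \cite{MS}.

\begin{lemma}\label{lem:saddle}
Let $\phi$ be an ambiguous coloring of cost $\mu$. Then the unhappy vertices of $\phi$ induce a path on three vertices. If $h$ is the middle vertex of this path and $z$ is the restriction of $\phi$ to $G-N[h]$, then $(h,z)$ is a state.
\end{lemma}

\begin{proof}
For each unhappy vertex $v$, the coloring $\phi^{\{v\}}$ has cost less than $\mu$, so it has exactly one sign. Label $v$ with this sign. Since $\phi$ is ambiguous, both labels occur.

Let $u$ and $v$ have different labels. Then no coloring can be reached from both $\phi^{\{u\}}$ and $\phi^{\{v\}}$. One of $\phi^{\{v\}}$ and $\phi^{\{u,v\}}$ can be reached from the other, so $v$ must be happy in $\phi^{\{u\}}$. Hence $uv$ is a conflict of $\phi$, and $v$ has at most two conflicts; by symmetry, so does $u$. It follows that all unhappy vertices have the same color, say black. As $G$ has no $4$-cycle, there are at most three of them.

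Write $s=\sigma(\phi)$. For each unhappy $v$, the coloring $\phi^{\{v\}}$ has surplus $s-1$, at most one unhappy white vertex, and at most one unhappy black vertex. By Lemma~\ref{lem:repair}, the colorings reachable from it have surplus in $\{s-2,s-1,s\}$, and $s-2$ is possible only if an unhappy black vertex remains. Both a positive and a negative surplus must occur, so $s=1$ and some $v$ does leave an unhappy black vertex. Thus the unhappy vertices induce a path $x_1hx_2$.

The third neighbor $x_3$ of $h$ is white. The coloring $\phi^{\{h\}}$ has surplus $0$, so it has an unhappy vertex, which can only be $x_3$. Therefore each $x_i$ is either a leaf or has one black and one white neighbor besides $h$. If $x_3$ were adjacent to $x_1$, then all three edges leaving the triangle $hx_1x_3$ would be conflicts, and flipping this triangle would give a solution. The same applies to $x_2$. So the $x_i$ are pairwise nonadjacent, $z$ is split and has surplus $0$, and $\phi$ is a middle extension of $z$.

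The label of $h$ is positive and the label of $x_1$ is negative. Since $\phi^{\{h\}}\to z^+$ and $\phi^{\{x_1\}}\to z^-$, the coloring $z^+$ is positive and $z^-$ is negative. By \eqref{eq:middle}, all six middle extensions of $z$ are ambiguous and have cost $\mu$. By what we have proved, each has only three unhappy vertices, and these lie in $N[h]$. Every terminal has the color of its spoke in some middle extension, so \eqref{eq:state} follows.
\end{proof}

Our second lemma recognizes a hub from two of its spokes.

\begin{lemma}\label{lem:two}
Let $\phi$ be optimal, and let $v$ be an unsaturated vertex in the smaller color class. If $v$ has two nonadjacent lone neighbors, then $v$ is a hub of $\phi$.
\end{lemma}

\begin{proof}
Say that $v$ is white. Let $f$ and $g$ be the two lone neighbors, and let $y$ be the third neighbor. The coloring $\phi^{\{v,f,g\}}$ has surplus $0$. Its new conflicts are $vy$ and the edges from $f$ and $g$ to their other white neighbors, if they have any. These white neighbors are unsaturated in $\phi$, and they are distinct as $G$ has no $4$-cycle. So only $y$ can be unhappy in $\phi^{\{v,f,g\}}$. As $G$ has no solution, $y$ is unhappy, and by Lemma~\ref{lem:repair} this coloring is negative.

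Now $\psi=\phi^{\{v,f\}}$ has cost $(\mu-2)+3-1=\mu$, and $g$, $v$ and $y$ are unhappy in it. Flipping $g$ gives the negative coloring above, while flipping $v$ and then $f$ gives $\phi$. So $\psi$ is ambiguous. By Lemma~\ref{lem:saddle}, its restriction $z$ to $G-N[v]$ gives a state $(v,z)$, and $z^+=\phi$.
\end{proof}

\section{Hubs with a light terminal}\label{sec:light}

Let $(h,z)$ be a state, and let $H=G-N[h]$. Colors of vertices of $H$ refer to $z$ unless we say otherwise. Denote the spokes by $x_1,x_2,x_3$. At most one of them is a leaf, since $G$ has a perfect matching. If $x_i$ is not a leaf, let $b_i$ be its black terminal and $w_i$ its white terminal; we call these two vertices \emph{twins}.

A vertex of $H$ is \emph{full} if it is a leaf of $G$ or has a conflict in $H$. Terminals are not full, and a vertex of $H$ that is neither full nor a terminal is \emph{plain}. We refine this classification as follows.
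\begin{itemize}
\item A full vertex is \emph{mobile} if it has a full neighbor of the opposite color.
\item A terminal is \emph{heavy} if it has a full neighbor, and \emph{light} otherwise.
\item A vertex is \emph{rigid} if it is a light terminal, or is full and not mobile.
\item A vertex of $H$ is \emph{active} if it is a hub of $z^+$ or of $z^-$.
\end{itemize}
A black vertex of $H$ is rigid exactly when it is lone in $z^+$, and a white one is rigid exactly when it is lone in $z^-$. Hence all neighbors in $H$ of an active vertex are rigid. An active vertex is not full and lies in no triangle. The purpose of this section is to prove that active vertices are plentiful.

\begin{theorem}\label{thm:light}
In every state, every light terminal has an active neighbor.
\end{theorem}

We begin with the exchange that preserves the cost, and with some consequences of Lemma~\ref{lem:two}.

\begin{lemma}\label{lem:exchange}
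If $t$ and $t'$ are adjacent full vertices of opposite colors, then $(h,z^{\{t,t'\}})$ is a state. Consequently, no terminal has a mobile neighbor.
\end{lemma}

\begin{proof}
Put $z_1=z^{\{t,t'\}}$, which is split. Flipping $t$ in $z^+$ gives a coloring of cost $\mu-1$ in which both $t$ and $t'$ are unhappy. This coloring is not ambiguous, and both $z^+$ and $z_1^+$ can be reached from it. So $z_1^+$ is positive, and it has cost $\mu-2$. In the same way, $z_1^-$ is negative. By \eqref{eq:middle}, a middle extension of $z_1$ is ambiguous and has cost $\mu$, and Lemma~\ref{lem:saddle} shows that $(h,z_1)$ is a state. A terminal adjacent to $t$ would have a conflict in $z_1$, contrary to \eqref{eq:state}.
\end{proof}

\begin{lemma}\label{lem:local}
The following statements hold in every state.
\begin{enumerate}[(a)]
\item A plain vertex with two nonadjacent rigid neighbors is active.
\item A terminal is active if and only if it is heavy.
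\item Two adjacent light terminals are twins.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is a case of Lemma~\ref{lem:two}. Since the spokes are lone in both $z^+$ and $z^-$, that lemma also shows that a terminal is active whenever it has a rigid neighbor other than its twin. By Lemma~\ref{lem:exchange}, this applies to every heavy terminal. For both (b) and (c), it remains to show that no light terminal is active.

The two neighbors in $H$ of an active light terminal are rigid and not full, and neither is its twin. So they are light terminals of the other two spokes, and they are active in turn. Repeating the argument, we find that $b_i$ is adjacent to $w_j$ for all $i\ne j$. But then $G$ is the Petersen graph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:light}]
Call a light terminal \emph{stranded} if it has no active neighbor. By Lemma~\ref{lem:local}, each neighbor in $H$ of a stranded terminal is either plain or its twin. A \emph{probe} is a path $v_0v_1\cdots v_kt$ in $H$, with $k\ge1$, such that $v_0$ is a stranded terminal, $v_1,\ldots,v_k$ are plain, and $t$ is neither plain nor the twin of $v_0$. The colors alternate along a probe.

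\begin{claim}\label{claim:exists}
Every stranded terminal is the first vertex of a probe.
\end{claim}

\begin{proofclaim}
Suppose that this fails for $b_1$. Let $Q$ consist of $b_1$ and all plain vertices that can be reached from it through plain vertices. The edges leaving $Q$ are $b_1x_1$ and some number $j\le2$ of edges to $w_1$. All of them leave from black vertices. Since $G[Q]$ is properly colored and all vertices of $Q$ have degree $3$ in $G$, the number $1+j$ is divisible by $3$. Thus $j=2$, and $Q\cup\{w_1\}$ contradicts Theorem~\ref{thm:reduce}(a).
\end{proofclaim}

Suppose that the theorem fails. Among all states and all their probes, choose a probe $P=v_0v_1\cdots v_kt$ with $k$ minimum. We may assume that $v_0=b_1$. Let $r$ be the neighbor of $b_1$ in $H$ other than $v_1$. By minimality, for $i<k$ every neighbor of $v_i$ in $H$ is plain or belongs to $\{b_1,w_1\}$. If $k\ge2$ and $r$ is plain, then the same holds for the neighbors of $r$.

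\begin{claim}\label{claim:mobile}
The vertex $v_k$ has no mobile neighbor.
\end{claim}

\begin{proofclaim}
Otherwise we may take $t$ to be mobile, with a full neighbor $t'$ of the opposite color. Pass to the state $(h,z^{\{t,t'\}})$ given by Lemma~\ref{lem:exchange}. The plain vertices that become full are those adjacent to $t$ or $t'$. There is at most one of each color, and $v_k$ is one of them.

If $k=1$, then $b_1$ becomes heavy, and therefore active. But $r$ either is still plain or is the twin of $b_1$, and both are impossible for a neighbor of an active terminal.

If $k\ge2$, then $v_1,\ldots,v_{k-1}$ remain plain, and so does $r$ unless $r=w_1$. Thus $b_1$ remains light. Each plain neighbor of $b_1$ had two plain black neighbors, at least one of which remains plain, so it does not become active. If $r=w_1$, then $r$ lies in a triangle and is not active either. Hence $b_1$ remains stranded, and $v_0v_1\cdots v_k$ is a shorter probe in the new state.
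\end{proofclaim}

Heavy terminals are active and so have no plain neighbors. By Claim~\ref{claim:mobile}, then, every neighbor of $v_k$ that is not plain is rigid; in particular, $t$ is rigid. None of $v_0,\ldots,v_k$ is active: $v_0$ is light, $v_1$ is a neighbor of a stranded terminal, and the others have plain neighbors. By Lemma~\ref{lem:local}(a), any neighbor of $v_k$ other than $t$ is therefore either plain or joined to $t$ by a conflict.

\begin{claim}\label{claim:induced}
The path $P$ is induced, and no vertex of $H-V(P)$ is joined to $P$ by two edges that are not conflicts.
\end{claim}

\begin{proofclaim}
The vertex $t$ is not adjacent to the stranded terminal $v_0$, and any other chord would give a shorter probe. Suppose that $q\notin V(P)$ is joined by two such edges to $v_i$ and to a later vertex $y$ of $P$. Then $v_i$ and $y$ have the same color, so their distance along $P$ is even, and it is at least $4$ because $G$ has no $4$-cycle. As $i<k$, the vertex $q$ is plain or equals $w_1$. If $q$ is plain, it gives a shortcut and hence a shorter probe.

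So $q=w_1$. Its neighbor $v_i$ is plain or is its twin, so $w_1$ is not active, and hence it is light. By Lemma~\ref{lem:local}(c), it is not adjacent to the rigid vertex $t$. Thus $y=v_j$ for some $j\ge4$. Neither $v_i$ nor $v_j$ is active, so $w_1$ is stranded, and $w_1v_j\cdots v_kt$ is a shorter probe.
\end{proofclaim}

Now flip $V(P)$ in $z$. Each vertex of $P$ is left with at most one conflict in $H$, and $t$ has none if it is a leaf. By Claim~\ref{claim:induced}, each other vertex gains at most one conflict. A full vertex can gain one only from $v_k$, and it then loses its conflict with $t$. So $z^{V(P)}$ is sound. The only terminals outside $P$ that can have a conflict in $z^{V(P)}$ are $w_1$ and a neighbor of $t$.

If $t$ was black, then $z^{V(P)}$ has surplus $-1$. No white terminal has been flipped, and no terminal that is still black has a conflict in $H$. Coloring $h$ white and all spokes black gives a solution.

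If $t$ was white, then $z^{V(P)}$ has surplus $0$. Both terminals of $x_1$ are now white. At $x_2$ and $x_3$, no black terminal has been flipped, and no terminal that is still white has a conflict in $H$. Coloring $h,x_1$ black and $x_2,x_3$ white gives a solution. Both cases contradict the choice of $G$.
\end{proof}

\section{Hubs with witnesses of both colors}\label{sec:witness}

A \emph{witness} of a state $(h,z)$ is an active vertex that is a terminal or is adjacent to one. Every state has a witness, by Lemma~\ref{lem:local}(b) and Theorem~\ref{thm:light}. A white witness allows us to lower the surplus and a black witness allows us to raise it. We show here that the two kinds cannot occur together.

\begin{theorem}\label{thm:witness}
All witnesses of a state have the same color.
\end{theorem}

\begin{proof}
A witness is either a heavy terminal or a plain vertex. For a witness $v$, let $\tau(v)$ be the set of indices $i$ such that $N_H[v]$ contains a terminal of $x_i$. Then $v$ has exactly $3-|\tau(v)|$ full neighbors, and its other neighbors in $H$ are light terminals. Call $v$ \emph{thin} if $|\tau(v)|=1$. Two distinct witnesses of the same color are \emph{linked} if they have a common full neighbor.

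If $u$ and $v$ are witnesses of opposite colors, then $N_H[u]$ and $N_H[v]$ are disjoint, since rigid vertices are not active. An edge between these sets joins two rigid vertices of opposite colors, so by Lemma~\ref{lem:local}(c) it has the form $b_iw_i$ with $i\in\tau(u)\cap\tau(v)$. If there is no such edge, we say that $u$ and $v$ are \emph{separated}.

\begin{claim}\label{claim:thin}
Let $u$ and $v$ be separated witnesses of opposite colors that are not twins. If $v$ is thin, then $v$ is linked to a heavy terminal whose twin is not $u$.
\end{claim}

\begin{proofclaim}
Say that $v$ is white and $\tau(v)=\{1\}$, and let $f,g$ be the full neighbors of $v$. The coloring $\phi=(z^-)^{N[u]}$ is stable and has surplus $1$. Any vertex that is saturated in $\phi$ but not in $z^-$ is black and is adjacent to a neighbor of $u$.

Flip $\{v,f,g\}$ in $\phi$, obtaining a coloring with surplus $0$. If $v=w_1$, then its third neighbor $x_1$ is white in $\phi$, because $u\ne b_1$. If $v$ is plain, then its third neighbor $b_1$ is unsaturated in $\phi$, because $u$ and $v$ are separated. In both cases $v$ and its three neighbors are happy after the flip. Some vertex is unhappy, so $f$ or $g$ has a white neighbor $q\ne v$ that is saturated in $\phi$. Then $q\notin N[u]$, and $q$ is saturated in $z^-$ but is not full. So $q$ is a heavy terminal $w_k$, and its conflict in $\phi$ is $w_kx_k$. Hence $x_k\notin N(u)$, which means that $u\ne b_k$.
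\end{proofclaim}

\begin{claim}\label{claim:triangle}
In no state are two twins adjacent.
\end{claim}

\begin{proofclaim}
Suppose that $b_1$ is adjacent to $w_1$. Both lie in a triangle, so both are light. By Theorem~\ref{thm:light}, the other neighbor $v$ of $b_1$ in $H$ and the other neighbor $u$ of $w_1$ in $H$ are witnesses. We will show that $h$ is adjacent to a leaf. Each of $v$ and $u$ is also a hub with a spoke on the triangle $x_1b_1w_1$, so the same conclusion holds for them. Then $M$ matches $h$, $v$ and $u$ to leaves and cannot cover the triangle, a contradiction.

Put $\phi_1=(z^+)^{N[v]}$ and $\phi_2=\phi_1^{N[u]}$. For the hub $v$ of $z^+$, the vertices $x_1$ and $w_1$ are adjacent twins, so Theorem~\ref{thm:light} shows that $u$ is a hub of $\phi_1$. For this hub, $x_1$ and $b_1$ are adjacent twins, so in the same way $h$ is a hub of $\phi_2$. Thus in $\phi_2$ all spokes of $h$ are black, and no terminal of $h$ has a conflict in $H$.

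Let $j\in\tau(v)-\{1\}$. If $v=w_j$, then $x_j$ is flipped along with $v$ and must be flipped back, so $u=b_j$. Otherwise $v$ is adjacent to the light terminal $b_j$, which is white in $\phi_2$. The other neighbor of $b_j$ in $H$ must then be flipped too, so it is a neighbor of $u$. It is rigid and not full, so it is $w_j$ by Lemma~\ref{lem:local}(c). The same reasoning applies with the colors exchanged. Hence $\tau(u)$ and $\tau(v)$ are the same set $\tau$, and for each $j\in\tau$ either $(v,u)=(w_j,b_j)$ or $vb_jw_ju$ is a path. It follows that $\tau(y)\cap\tau=\emptyset$ for every other witness $y$.

If $\tau=\{1,2,3\}$, then $G$ is obtained from $K_{3,3}$ by replacing some vertices with triangles. Then $G$ is $3$-edge-colorable and has a solution. So we may assume that $3\notin\tau$, and it suffices to show that $x_3$ is a leaf. Suppose that it is not. Choose a witness $y$ with $3\in\tau(y)$, taking $y\in\{b_3,w_3\}$ if one of these terminals is heavy. By symmetry we may assume that $y$ is white. The witnesses $y$ and $u$ are separated and are not twins.

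If $\tau=\{1\}$, then by Claim~\ref{claim:thin} the witness $u$ is linked to a heavy terminal. Their common neighbor is flipped in $\phi_2$ and the terminal is not, so the terminal has a conflict in $H$ under $\phi_2$. This is impossible. If $\tau=\{1,2\}$, then $y$ is thin, so it is linked to a heavy terminal $w_k\ne y$ with $b_k\ne u$. The description of $\tau$ excludes $k\in\{1,2\}$, and the choice of $y$ excludes $k=3$.
\end{proofclaim}

From now on, any two witnesses of opposite colors are separated, and no two light terminals are adjacent. In the next claim, conditions on $b_3$ and $w_3$ are considered to hold if $x_3$ is a leaf.

\begin{claim}\label{claim:pairs}
Let $v$ be a white witness, and let $u$ be a black witness adjacent to $w_2$. Then none of the following occurs:
\begin{enumerate}[(a)]
\item $u$ and $v$ are plain, $\tau(v)=\{1\}$, $\tau(u)=\{2\}$, and $b_3$ is light;
\item $u$ and $v$ are plain, $\tau(v)\supseteq\{1,2\}$, $|\tau(u)|=2$, and $b_3$ is light;
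\item $u=b_1$, $v$ is plain, and $\tau(v)=\{2,3\}$;
\item $u=b_1$, $v=w_1$, $v$ is not adjacent to $b_2$, and $b_3$ is light;
\item $u=b_1$, $v=w_1$, $v$ is adjacent to $b_2$, and $v$ is not linked to $w_3$.
\end{enumerate}
\end{claim}

\begin{proofclaim}
In $z$, flip the sets
\[
X=N_H[v]-\{b_2\}\qquad\text{and}\qquad Y=N_H[u]-\{w_1,w_3\}.
\]
Each new conflict either joins $u$ or $v$ to its one unflipped neighbor, or joins a flipped rigid vertex to its remaining neighbor of the formerly opposite color. The unflipped ends of these conflicts are not full. They are distinct, because $u$ and $v$ are separated and $G$ has no $4$-cycle. So the new coloring is sound. Moreover, a light terminal outside $N_H[u]\cup N_H[v]$ gains no conflict. In every case $b_1$ is now white, both terminals of $x_2$ are black, and $w_3$ is not flipped.

In (a), flipping $X$ and $Y$ changes the surplus by $-2$ and $+2$. In (b), (c) and (d), the changes are $-1$ and $+1$. In these four cases, color $x_1,x_3$ black and $x_2,h$ white. The terminal $w_1$ is still white, except in (d), where it is black and has no conflict in $H$. The terminal $b_3$, if it exists, either has become white or has no conflict in $H$. So we have a solution.

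In (e), the changes are $0$ and $+1$. Color $h$ black and all spokes white. The white terminals are $b_1$ and, if it exists, $w_3$. Neither has a conflict in $H$, so again we have a solution.
\end{proofclaim}

\begin{claim}\label{claim:heavy}
Let $\{i,j,k\}=\{1,2,3\}$. If $w_i$ and $b_j$ are heavy, then $x_k$ is not a leaf, $w_i$ is adjacent to $b_k$, and $b_j$ is adjacent to $w_k$.
\end{claim}

\begin{proofclaim}
The only terminal that can be adjacent to $w_i$ is $b_k$, and the only one that can be adjacent to $b_j$ is $w_k$. So it is enough to show that neither $w_i$ nor $b_j$ is thin. Suppose that $w_i$ is thin. By Claim~\ref{claim:thin}, $w_k$ exists and is heavy. Hence $b_j$ is thin too, and $b_k$ is heavy. Applying Claim~\ref{claim:thin} with $(v,u)=(w_i,b_k)$ and with $(v,u)=(b_j,w_k)$ shows that $w_j$ and $b_i$ are heavy. Thus all six terminals are heavy, and therefore thin.

By Claim~\ref{claim:thin} again, any two black terminals are linked. Together with their full neighbors they form a properly colored hexagon $D$, and every edge of $H$ leaving $D$ is a conflict. Flip $V(D)\cup N_H[w_1]$ in $z$. The result is sound and has surplus $-1$. Its only black terminal is $w_1$, which has no conflict in $H$. Coloring $h$ white and all spokes black gives a solution.
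\end{proofclaim}

\begin{claim}\label{claim:onecolor}
All heavy terminals have the same color.
\end{claim}

\begin{proofclaim}
First suppose that two twins, say $b_1$ and $w_1$, are heavy. If one of them is not thin, we may assume that $b_1$ is adjacent to $w_2$. If $w_1$ is not adjacent to $b_2$, then $b_3$ is not heavy by Claim~\ref{claim:heavy}, contrary to Claim~\ref{claim:pairs}(d). If $w_1$ is adjacent to $b_2$, then by Claim~\ref{claim:pairs}(e) it is linked to $w_3$. But then $w_3$ is adjacent to $b_2$ by Claim~\ref{claim:heavy}, which creates a $4$-cycle. So $b_1$ and $w_1$ are both thin, and by Claim~\ref{claim:heavy} no other terminal is heavy. We may assume that $x_2$ is not a leaf. By Theorem~\ref{thm:light}, $w_2$ is adjacent to a black witness $u$, and $u\ne b_1$. Now $u$ and $w_1$ contradict Claim~\ref{claim:thin}.

So no two twins are both heavy. If the claim fails, we may assume that $w_1$ and $b_2$ are heavy. By Claim~\ref{claim:heavy}, they are adjacent to $b_3$ and $w_3$ respectively, so the other four terminals are light. By Theorem~\ref{thm:light} there are witnesses $v$ adjacent to $b_1$ and $u$ adjacent to $w_2$. Both are plain, with $\tau(v)\subseteq\{1,3\}$ and $\tau(u)\subseteq\{2,3\}$. If $\tau(v)=\{1,3\}$, then after renumbering the spokes, $v$ and $b_2$ contradict Claim~\ref{claim:pairs}(c). So $\tau(v)=\{1\}$, and symmetrically $\tau(u)=\{2\}$. This contradicts Claim~\ref{claim:pairs}(a).
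\end{proofclaim}

\begin{claim}\label{claim:strip}
A state with witnesses of both colors has six light terminals and exactly two witnesses. One witness is adjacent to $b_1,b_2,b_3$, and the other to $w_1,w_2,w_3$.
\end{claim}

\begin{proofclaim}
By Claim~\ref{claim:onecolor}, we may assume that no white terminal is heavy. Let $v$ be a white witness. It is plain, and by Claim~\ref{claim:thin} it is not thin. Suppose that some black terminal, say $b_1$, is heavy. Then $\tau(v)=\{2,3\}$, so $b_1$ is the only heavy terminal, and by Claim~\ref{claim:thin} it is not thin. We may then assume that $b_1$ is adjacent to $w_2$, contrary to Claim~\ref{claim:pairs}(c).

Hence all terminals are light, all witnesses are plain, and no witness is thin. If a black witness $u$ has $|\tau(u)|=2$, we can number the spokes so that $2\in\tau(u)\cap\tau(v)$ and $1\in\tau(v)$, contrary to Claim~\ref{claim:pairs}(b). By symmetry, every witness is adjacent to three terminals. As $G$ has no $4$-cycle, there is only one witness of each color.
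\end{proofclaim}

To finish, suppose that $(h,z)$ has a white witness $v$ and a black witness $u$, as described in Claim~\ref{claim:strip}. Let $y_i$ be the neighbor of $b_i$ in $H$ other than $v$. Each $y_i$ is plain, and it is not a hub of $z^+$, since it is not a witness.

Consider the state determined by the hub $v$ of $z^+$. Its black terminals are the $x_i$ and its white terminals are the $y_i$. The vertex $h$ is a white witness of this state. The terminal $y_1$ is not active, so it is light, and by Theorem~\ref{thm:light} there is also a black witness $u'$. By Claim~\ref{claim:strip}, $N(u')=\{y_1,y_2,y_3\}$. Now $u,h,v,u'$ have pairwise disjoint closed neighborhoods, and the three paths $w_ix_ib_iy_i$ contradict Theorem~\ref{thm:reduce}(c).
\end{proof}

\section{Theorems 1.2 and 1.3}\label{sec:final}

Theorem~\ref{thm:cubic} is the special case of Theorem~\ref{thm:general} in which $G$ is simple and has no leaves. We now deduce the latter from Theorems~\ref{thm:light} and~\ref{thm:witness}.

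\begin{restated}
Let $G$ be a connected multigraph with a perfect matching, in which every vertex has degree $1$ or $3$. If $G$ is not the Petersen graph, then $G$ has a stable coloring whose color classes have equal size.
\end{restated}

\begin{proof}
Let $G$ be a smallest counterexample, as before. By Lemma~\ref{lem:saddle} there is a state. Exchanging the colors if necessary, we may assume that it has a white witness. Let $\phi$ be its optimal coloring of surplus $1$. Each hub of $\phi$ determines a state. Let $W$ be the nonempty set of hubs of $\phi$ whose states have a white witness.

Take $h\in W$, and let $x_i$ be a spoke of $h$ that is not a leaf. By Theorem~\ref{thm:witness}, the state of $h$ has no black witness. So $w_i$ is heavy, by Theorem~\ref{thm:light}, and $b_i$ is light, by Lemma~\ref{lem:local}(b). It follows that $w_i$ is a hub of $\phi$. The hub $h$ is one of its terminals, so $w_i\in W$. By Theorem~\ref{thm:light}, $b_i$ is adjacent to a hub $v$ of $\phi$. Now $x_i$ is a terminal of $v$ and is adjacent to the hub $h$, so $v\in W$. Hence all neighbors of $x_i$ lie in $W\cup N(W)$.

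Since $G$ is connected, $V(G)=W\cup N(W)$. Thus $W$ is the set of white vertices of $\phi$. Each leaf is black and has one white neighbor, and each other black vertex has two. Let $k=|W|$, and let $\ell$ be the number of leaves. There are $k+2$ black vertices, so
\[
3k=2(k+2-\ell)+\ell,\qquad\text{that is,}\qquad k=4-\ell.
\]
The number of black vertices of degree $3$ is therefore $2k-2$. As $G$ has no $4$-cycle, they are adjacent to distinct pairs of white vertices. So $2k-2\le\binom{k}{2}$, which forces $k=1$ or $k=4$.

If $k=1$, then $G=K_{1,3}$, which has no perfect matching. If $k=4$, then the six black vertices correspond to the six pairs from $W$. No hub lies in a triangle, so adjacent black vertices correspond to complementary pairs. Hence $G$ is the Petersen graph, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ando}]
We may color each component separately. In a $2$-bisection of a cubic graph, the two color classes have the same degree sum and so span the same number of edges. Each induces a matching together with isolated vertices, so the two induced subgraphs are isomorphic linear forests. By Theorem~\ref{thm:cubic}, only the Petersen graph remains. View it as two $5$-cycles joined by a perfect matching, and let $pq$ be an edge of this matching. Color one $5$-cycle black and the other white, and then flip $\{p,q\}$. Each color class now induces a path on four vertices and an isolated vertex.
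\end{proof}

\end{document}
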